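\documentclass[aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{{\cal M}}
\newcommand{\E}{{\mathbb E}}
\begin{document}

\title{Renormalization of Black Hole Entropy for Self-Interacting Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the brick wall entropy of a Pauli-Villars regulated scalar field with an arbitrary stable polynomial self-interaction, outside a static nonextremal black hole of any dimension. It is proved, without perturbation theory or the WKB approximation, that this entropy has a limit as the wall is removed, and that its sum with the bare Wald entropy is given exactly by the effective action of smooth geometries. Hence counterterms which renormalize the effective action and the stress tensor also renormalize the total entropy. We remove the regulators for a free field in even and odd dimensions, for a quartic interaction at two loops in four dimensions, and for every stable polynomial interaction at arbitrary coupling in two dimensions. In four dimensions the interaction produces a divergence that no gravitational coupling can absorb, and a contact term in the Wald entropy cancels it.
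\end{abstract}

\maketitle

\section{Introduction}

A black hole is a thermal object. It radiates at a temperature fixed by its surface gravity, and it carries the Bekenstein-Hawking entropy $A/4G$, where $A$ is the area of the horizon \cite{bekenstein,hawking}. The quantum fields around it share this temperature and have a statistical entropy of their own. That entropy is infinite, because the redshift crowds arbitrarily many modes against the horizon. 't Hooft made it finite by stopping the fields at a brick wall close to the horizon, and found a leading term proportional to $A$ \cite{thooft}.

Susskind and Uglum proposed that this divergence is the one which renormalizes $G$, so that the sum of the geometric and statistical entropies is finite \cite{susskind}. Demers, Lafrance and Myers confirmed the proposal for a free scalar field outside a four-dimensional Reissner-Nordstr\"om (RN) black hole, using Pauli-Villars fields to remove the wall \cite{demers}. Kim, Kim, Soh and Yee extended the area term of this WKB calculation to all even dimensions, and concluded that it does not extend to odd ones \cite{kim1,kim2}. For free fields the renormalization was also obtained from conical singularities \cite{fs}, the divergences of the conical and statistical free energies were shown to agree \cite{fursaev}, and a nonminimal coupling was found to require a contact term on the horizon \cite{contact}.

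Much less has been proved for interacting fields. Kabat, Shenker and Strassler identified the thermal and conical perturbation series in Rindler space \cite{kabat}, and the first order in a quartic coupling has been computed on cones \cite{firstorder}. The closest earlier work is that of Cooperman and Luty \cite{cooperman}. They define the entropy as the response of the effective action to a smoothed conical singularity, and argue that it is finite to all orders of perturbation theory. On the other hand, interactions are known to generate state-dependent divergences on the horizon \cite{metlitski,marolf}, and the consistency of the renormalization in their presence has been questioned \cite{review}, most recently in Ref.~\cite{diakonov}.

In this paper we start from the thermal partition function of an interacting field behind a brick wall. We prove that the wall can be removed, and we derive an exact expression for the total entropy in terms of the effective action of smooth metrics. The result holds at every value of the couplings and of the regulator mass, in every dimension, and without spherical symmetry. We then show that the total entropy of the two-dimensional $P(\phi)_2$ theory has a finite continuum limit at arbitrary coupling. To our knowledge, these are the first nonperturbative proofs of such statements for an interacting field.

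The paper is arranged as follows. In Sec.~II we describe the black holes and their geometric entropy. In Sec.~III we set up the brick wall model, and in Sec.~IV we remove the wall. In Sec.~V we relate the total entropy to the effective action. In Sec.~VI we carry out the renormalization, with explicit results for the free field and for the quartic interaction in four dimensions. Finally, in Sec.~VII we treat two dimensions at arbitrary coupling.

\section{Geometric Entropy of Static Black Holes}

We consider a static nonextremal black hole in $D\ge2$ dimensions, enclosed by an outer wall. Its Euclidean metric is
\begin{equation}
ds^2=N^2d\tau^2+\gamma_{ij}dx^idx^j,\qquad \tau\sim\tau+\beta_H .
\label{metric}
\end{equation}
We assume that it extends smoothly to a compact connected manifold $\M$ whose boundary is the outer wall. The lapse $N$ vanishes only on the horizon $\Sigma$, a closed submanifold of codimension two in the interior. If $\rho$ is the distance from $\Sigma$, then $N=\kappa\rho+O(\rho^3)$ with $\kappa\beta_H=2\pi$. The RN black hole is the case
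\begin{equation}
N^2=\Bigl[1-\Bigl(\frac{r_-}{r}\Bigr)^{D-3}\Bigr]\Bigl[1-\Bigl(\frac{r_+}{r}\Bigr)^{D-3}\Bigr],\qquad
\gamma=\frac{dr^2}{N^2}+r^2d\Omega_{D-2}^2,\qquad r_-<r_+\le r\le L .
\end{equation}
We write $dv$ for the volume element of (\ref{metric}), $u=N^{-1}\partial_\tau$ and $n=\partial_\rho$ for the unit vectors, and $\bar\nabla$ for the covariant derivative of $\gamma$. No field equation will be used. We omit the Maxwell action, which contributes to none of the entropies below.

The bare action for gravity and a neutral scalar field of mass $m>0$ is
\begin{equation}
I=\int dv\Bigl[\frac12(\nabla\phi)^2+\frac12m^2\phi^2+U\Bigr]+I_B,\qquad
U=\sum_{k=0}^{2p}v_k\,\phi^k .
\label{action}
\end{equation}
Here $v_0=-R/16\pi G+\cdots$ is any scalar polynomial in the Riemann tensor and its covariant derivatives. The $v_k$ with $k\ge1$ are scalar polynomials in the undifferentiated Riemann tensor. The coefficients of these polynomials may be smooth functions independent of $\tau$. The term $I_B$ is a local geometric action on the outer wall, where $\phi=0$.

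We assume stability: $U$ is bounded below, and the bound persists under small smooth changes of the metric. This holds if $U-v_0$ is a nonnegative function times a polynomial of even degree with a positive constant leading coefficient. The assumption is not needed in perturbation theory.

The geometric entropy of (\ref{action}) is the expectation value of the Wald entropy \cite{wald},
\begin{equation}
S_{\rm Wald}=-2\pi\int_\Sigma dA\,X^{abcd}\epsilon_{ab}\epsilon_{cd},
\label{wald}
\end{equation}
where $\epsilon_{ab}$ is the binormal, with $\epsilon_{ab}\epsilon^{ab}=2$, and
\begin{equation}
X^{abcd}=\sum_{j\ge0}(-1)^j\nabla_{e_j}\cdots\nabla_{e_1}
\frac{\partial v_0}{\partial(\nabla_{e_1}\cdots\nabla_{e_j}R_{abcd})}
+\sum_{k\ge1}\langle\phi^k\rangle\frac{\partial v_k}{\partial R_{abcd}} .
\label{X}
\end{equation}
The expectation value, defined in the next section, is taken on $\M$ without a brick wall. A term $wR$ in $U$ contributes $-4\pi\int_\Sigma\langle w\rangle dA$. Thus the Einstein term gives $A/4G$, and a coupling $\frac12\xi R\phi^2$ gives the contact term $-2\pi\xi\int_\Sigma\langle\phi^2\rangle dA$.

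\section{Brick Wall Model}

We fix an integer $q>D/2$ and introduce Pauli-Villars fields with masses and multiplicities
\begin{equation}
m_j^2=m^2+j\mu^2,\qquad c_j=(-1)^j\binom qj,\qquad j=0,\dots,q .
\end{equation}
They satisfy the mass conditions $\sum_jc_jm_j^{2k}=0$ for $0\le k<q$, and
\begin{equation}
\chi(t)\equiv\sum_jc_je^{-m_j^2t}=e^{-m^2t}\bigl(1-e^{-\mu^2t}\bigr)^q\ge0 .
\label{chi}
\end{equation}
As in Ref.~\cite{demers}, the wall is removed first. The regulator mass $\mu$ is therefore fixed until Sec.~VI, and the constants denoted by $c$ may depend on it until then.

The brick wall confines the field to $\M_h=\{\rho>h\}$, and $\tau$ may now have any period $\beta$. Let $P=-\nabla^2$ with Dirichlet conditions on both walls, and let $K(t;x,y)$ be its heat kernel. The regulated propagator and the free partition function are
\begin{equation}
C=\sum_j\frac{c_j}{P+m_j^2}=\int_0^\infty dt\,\chi(t)\,e^{-tP},\qquad
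\ln Z_0=\frac12\int_0^\infty\frac{dt}{t}\,\chi(t)\Tr e^{-tP}.
\label{C}
\end{equation}
The Nash inequality holds for functions vanishing on the outer wall, with a constant that stays bounded under bounded changes of the metric. It implies \cite{davies}
\begin{equation}
0\le K(t;x,y)\le c\,t^{-D/2},\qquad\hbox{hence}\qquad 0\le C(x,y)\le c,
\label{nash}
\end{equation}
uniformly in $h\ge0$ and for all the deformed metrics used below. So $C$ is a continuous kernel, and it is the covariance of a Gaussian random field. Denoting the Gaussian average by $\E$, we define
\begin{equation}
Z=Z_0\,e^{-I_B}\,\E\,e^{-V},\qquad V=\int dv\,U,\qquad
\langle F\rangle=\frac{\E\,Fe^{-V}}{\E\,e^{-V}} .
\label{Z}
\end{equation}
The expansion of (\ref{Z}) in $V$ gives the thermal Feynman rules with the regulated propagator. The statistical entropy is
\begin{equation}
S_h=(1-\beta\partial_\beta)\ln Z\big|_{\beta=\beta_H}.
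\label{Sh}
\end{equation}
Terms in $\ln Z$ proportional to $\beta$, such as those from $v_0$ and $I_B$, do not contribute to it.

We check that for a free field (\ref{Sh}) is the usual sum over modes (compare Ref.~\cite{allen}). Let $\omega_{jk}$ and $\psi_{jk}$ be the exact frequencies and modes for mass $m_j$, normalized by $\int\psi_{jk}^2N^{-1}\sqrt\gamma=1$. Summing the Fourier series of the propagator in $\tau$ gives
\begin{equation}
C(x,x)=C_{\rm vac}(x)+\sum_{j,k}c_j\frac{\psi_{jk}(x)^2}{\omega_{jk}(e^{\beta\omega_{jk}}-1)},
\label{diag}
\end{equation}
where $C_{\rm vac}$ does not depend on $\beta$. We have $\partial_{m^2}\ln Z_0=-\frac12\int dv\,C(x,x)$ and $\partial_{m^2}\omega_{jk}^2=\int\psi_{jk}^2N\sqrt\gamma$. Therefore the $m^2$ derivative of $\ln Z_0+\sum c_j\ln(1-e^{-\beta\omega_{jk}})$ is proportional to $\beta$. This expression vanishes as $m\to\infty$, so it is itself proportional to $\beta$. For $U=v_0$ we thus obtain
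\begin{equation}
S_h=\sum_{j,k}c_j\Bigl[\frac{\beta_H\omega_{jk}}{e^{\beta_H\omega_{jk}}-1}-\ln\bigl(1-e^{-\beta_H\omega_{jk}}\bigr)\Bigr],
\end{equation}
which is the entropy estimated by the WKB method in Refs.~\cite{demers,kim1,kim2}.

It is convenient to keep the period of $\tau$ equal to $\beta_H$ and to deform the lapse instead,
\begin{equation}
ds_\alpha^2=e^{2\alpha f}N^2d\tau^2+\gamma_{ij}dx^idx^j,\qquad
\delta\equiv\frac{\partial}{\partial\alpha}\Big|_{\alpha=0},
\label{deform}
\end{equation}
where $f$ is independent of $\tau$ and $|f|\le1$. We shall compare two families.

(a) There is a wall at $h>0$, and $f=1$. Then $\delta=\beta\partial_\beta$, and we let $h\to0$.

(b) There is no wall, and $f=f_\ell=F(\rho/\ell)$. Here $F$ is smooth and rises monotonically from $0$ on $[0,\frac12]$ to $1$ on $[1,\infty)$. We let $\ell\to0$.

The metrics of family (b) are smooth on all of $\M$. They are the smoothed cones of Refs.~\cite{fs2,cooperman}.

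\section{Removal of the Brick Wall}

We show that the two families have a common limit, apart from the explicit dependence of $U$ on curvature. All kernels are extended by zero inside the wall and are regarded as operators on the fixed space $L^2(\M,dv)$.

\subsection{Free propagator}

We write $\|\cdot\|_s$ for the Schatten norms, so that $\|\cdot\|_1$ is the trace norm. We use their H\"older inequality and the following fact: if bounded operators $B_i$ converge strongly to $B$ and $\|Q\|_s<\infty$ with $1\le s<\infty$, then $\|(B_i-B)Q\|_s\to0$. It follows by approximating $Q$ by operators of finite rank \cite{simon1}.

Let ${\cal H}=H^1_0(\M)$, with squared norm $\int dv\,(|\nabla\phi|^2+m^2|\phi|^2)$, and let $J$ be its inclusion in $L^2$. Since $JJ^\dagger$ is the massive propagator on $\M$, Weyl's law and $q>D/2$ give $\|J\|_{2q}<\infty$.

Let $\Pi_h$ be the orthogonal projection of ${\cal H}$ onto $H^1_0(\M_h)$, with $\Pi_0=1$. Take a function $\zeta_h$ which is $0$ for $\rho\le h$, is $1$ for $\rho\ge\sqrt h$, and is linear in $\ln\rho$ in between. Because $\Sigma$ has codimension two, $\int dv\,|\nabla\zeta_h|^2=O(1/|\ln h|)$. Hence $\zeta_h\phi\to\phi$ in ${\cal H}$ for smooth $\phi$, and $\Pi_h\to1$ strongly. This is the familiar fact that a set of zero capacity does not affect the Dirichlet problem \cite{rauch}.

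The free action in the metric (\ref{deform}) defines an operator $T_\alpha$ on ${\cal H}$ by
\begin{equation}
(\phi,T_\alpha\phi)_{\cal H}=\int dv\Bigl[e^{-\alpha f}|u\cdot\nabla\phi|^2
+e^{\alpha f}\bigl(|\bar\nabla\phi|^2+m^2|\phi|^2\bigr)\Bigr].
\label{T}
\end{equation}
No derivative of $f$ occurs here. Thus $T_\alpha$ is entire in $\alpha$, it obeys $\|T_\alpha-1\|\le e^{|\alpha|}-1$, and it converges strongly as $f_\ell\to1$. The resolvent $(P+m^2)^{-1}$ of the deformed problem is
\begin{equation}
{\cal R}_\alpha=J\,\Pi_h\bigl(\Pi_hT_\alpha\Pi_h+1-\Pi_h\bigr)^{-1}J^\dagger e^{\alpha f}.
\label{res}
\end{equation}
For complex $|\alpha|\le\frac12$ the inverse in (\ref{res}) is uniformly bounded, and so it converges strongly in both families. By the fact quoted above, ${\cal R}_\alpha$ is uniformly bounded in $\|\cdot\|_q$ and converges in this norm. In both families the limit is the value of (\ref{res}) at $h=0$, $f=1$.

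Next, $C=\Phi({\cal R}_\alpha)e^{-\alpha f}$ and $\ln Z_0=\Tr\Psi({\cal R}_\alpha)$, where
\begin{equation}
\Phi(z)=\sum_j\frac{c_jz}{1+j\mu^2z},\qquad
\Psi(z)=-\frac12\sum_jc_j\ln(1+j\mu^2z).
\end{equation}
By the mass conditions, each of these functions is $z^q$ times a function holomorphic near $[0,m^{-2}]$. The operator ${\cal R}_0$ is self-adjoint with spectrum in this interval, and $\|{\cal R}_\alpha-{\cal R}_0\|\le c|\alpha|$. For $\alpha$ in a fixed small disk we may therefore use one contour, independent of $h$ and $\ell$, in the holomorphic functional calculus.

The factor ${\cal R}_\alpha^q$ then shows that $\Phi({\cal R}_\alpha)$ and $\Psi({\cal R}_\alpha)$ are holomorphic in $\alpha$, uniformly bounded, and convergent, all in trace norm. By Cauchy's formula their derivatives at $\alpha=0$ also converge. We conclude that in both families $C$ and $\ln Z_0$ tend to their values on $\M$, and that
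\begin{equation}
\|\delta C-\delta_*C\|_1\to0,\qquad \delta\ln Z_0\to\delta_*\ln Z_0 ,
\label{conv}
\end{equation}
where $\delta_*$ denotes the variation at $h=0$, $f=1$.

\subsection{Interaction}

We may extend the integral $V$ over all of $\M$. Since $\phi=0$ inside the wall, this adds only $\int_{\rho<h}dv\,v_0$, which is proportional to $\beta$ and does not affect $S_h$. For any covariance with bounded diagonal, let $Y$ be the operator with kernel
\begin{equation}
Y(x,y)=\langle U'(x)U'(y)\rangle-\langle U''(x)\rangle\,\delta(x,y),
\end{equation}
where primes are derivatives with respect to $\phi$. Stability bounds $e^{-V}$ above, and Jensen's inequality bounds $\E e^{-V}$ below. Hence $\langle\phi^k(x)\rangle$ and $\|Y\|$ are bounded in terms of $\sup_xC(x,x)$.

These quantities depend continuously on the covariance. Suppose that $\|C_i-C\|_1\to0$ and that the diagonals are uniformly bounded. We realize the fields as $\phi_i=C_i^{1/2}\nu$ with a single white noise $\nu$. The Powers-St{\o}rmer inequality \cite{powers} gives
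\begin{equation}
\E\int dv\,(\phi_i-\phi)^2=\bigl\|C_i^{1/2}-C^{1/2}\bigr\|_2^2\le\|C_i-C\|_1\to0 .
\end{equation}
At each point $\phi_i-\phi$ is Gaussian with bounded variance, so $\E\int dv\,|\phi_i-\phi|^s\to0$ for every finite $s\geq 1$. Therefore $V$ and $e^{-V}$ converge in every moment. It follows that $\E e^{-V}$ converges, that $\langle\phi^k\rangle$ converges in $L^2(\M)$, and that $Y$ converges strongly.

For two covariances $C_0$ and $C_1$, put $C_s=(1-s)C_0+sC_1$. Gaussian integration by parts \cite{glimm} gives
\begin{equation}
\frac{d}{ds}\ln\E_{C_s}e^{-V}=\frac12\Tr\bigl[(C_1-C_0)\,Y(C_s)\bigr].
\end{equation}
This is elementary when the eigenfunction expansions of $C_0$ and $C_1$ are truncated, and the continuity just proved removes the truncation. We take $C_1$ to be the deformed propagator, divide by $\alpha$, and let $\alpha\to0$. Adding the variation of the volume element and of the $v_k$, we find
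\begin{align}
\delta\ln Z&={\cal Q}-\int dv\sum_k\delta v_k\,\langle\phi^k\rangle,\label{var}\\
{\cal Q}&=\delta\ln Z_0+\frac12\Tr(\delta C\,Y)-\int dv\,f\langle U\rangle-I_B .\label{Q}
\end{align}
We have used $\delta I_B=I_B$, which holds because $f=1$ near the outer wall.

By (\ref{nash}), (\ref{conv}) and the strong convergence of $Y$, the quantity ${\cal Q}$ has the same limit ${\cal Q}_*$ in both families. In family (a) the deformation only rescales $\tau$, so $\delta v_k=0$. Let $W=-\ln Z$ be the effective action on $\M$ without a wall. The statistical entropy then has the limit
\begin{equation}
S_{\rm stat}\equiv\lim_{h\to0}S_h=-W-{\cal Q}_* .
\label{Sstat}
\end{equation}

\section{Total Entropy and Effective Action}

It remains to evaluate the last term of (\ref{var}) in family (b). We use an orthonormal frame consisting of $u$ and a frame $e_i$ of $\gamma$, and let $\delta$ act on frame components. The only connection coefficients that depend on $N$ are $\pm\bar\nabla_i\ln N$. The only curvature components that depend on $N$ are $R_{uiuj}=-\bar\nabla_i\bar\nabla_jN/N$ and those related to them by symmetry.

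Hence for a tensor $Q$ invariant under $\partial_\tau$ we have $\delta(\nabla Q)=\nabla(\delta Q)+\bar\nabla f*Q$, where $*$ is a contraction with constant coefficients in the frame. By induction,
\begin{equation}
\delta(\nabla^jR_{abcd})=\nabla^j\delta R_{abcd}
+\sum_{i<j}\nabla^{j-1-i}\bigl(\bar\nabla f*\nabla^iR_{\cdots}\bigr).
\label{ind}
\end{equation}
All of these terms are supported in the shell $\ell/2\le\rho\le\ell$, whose volume is $O(\ell^2)$.

We insert (\ref{ind}) in $\delta v_0$ and integrate by parts, so that all the outer derivatives fall on tensors that are smooth on $\M$. The sum in (\ref{ind}) then gives integrands of order $|\bar\nabla f|=O(1/\ell)$, which contribute $O(\ell)$. The $v_k$ with $k\ge1$ need no integration by parts. With the tensor (\ref{X}) we obtain
\begin{equation}
\int dv\sum_k\delta v_k\langle\phi^k\rangle=\int dv\,X^{abcd}\,\delta R_{abcd}+O(\ell).
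\end{equation}
The tensor $X^{abcd}$ is continuous, since the continuity of $C(x,y)$ implies that of $\langle\phi^k(x)\rangle$.

In the shell $\bar\nabla_i\ln N=n_i/\rho+O(1)$ and $\bar\nabla_i\bar\nabla_j\rho=O(1)$, so that
\begin{equation}
\delta R_{uiuj}=-\bar\nabla_i\bar\nabla_jf-2\bar\nabla_{(i}f\,\bar\nabla_{j)}\ln N
=-\Bigl(f''+\frac2\rho f'\Bigr)n_in_j+O(1/\ell),
\end{equation}
where primes now denote $\rho$ derivatives. Also $4X^{unun}=X^{abcd}\epsilon_{ab}\epsilon_{cd}$ with $\epsilon=u\wedge n$, and after the $\tau$ integration $dv=2\pi\rho\,[1+O(\rho)]\,d\rho\,dA$. Finally,
\begin{equation}
\int_0^\infty d\rho\,\rho\Bigl(f''+\frac2\rho f'\Bigr)=1,
\end{equation}
and the integral of the absolute value of this integrand does not depend on $\ell$. Therefore
\begin{equation}
\lim_{\ell\to0}\int dv\sum_k\delta v_k\langle\phi^k\rangle
=-2\pi\int_\Sigma dA\,X^{abcd}\epsilon_{ab}\epsilon_{cd}=S_{\rm Wald}.
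\end{equation}

Let $\delta_\ell$ denote the variation in family (b). Equation (\ref{var}) now gives $\delta_\ell W\to-{\cal Q}_*+S_{\rm Wald}$. Combining this with (\ref{Sstat}), we arrive at
\begin{equation}
S_{\rm tot}\equiv\lim_{h\to0}S_h+S_{\rm Wald}=\lim_{\ell\to0}\delta_\ell W-W .
\label{main}
\end{equation}
This is our main result. Both limits exist, and the equality holds for every metric (\ref{metric}), every stable action (\ref{action}) and every $\mu$. The left side contains the entropy of the thermal ensemble behind the wall. The right side involves only smooth metrics with no brick wall.

The proof also applies to each order of perturbation theory, without the stability assumption. One replaces $e^{-V}$ by the powers of $V$, which converge in every moment.

\section{Renormalization of Black Hole Entropy}

We now let $\mu\to\infty$, with bare couplings that depend on $\mu$. We say that they renormalize the theory on smooth geometries if, for some fixed small $\ell_0$, the following two conditions hold.

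(i) $W$ and $\delta_{\ell_0}W$ converge.

(ii) For smooth $f$ supported in $0<\rho\le\ell_0$ one has $\delta W=\int dv\,f{\cal E}$, and ${\cal E}$ converges in $L^1$ on this region.

The function ${\cal E}=2u_au_b\,\delta W/\delta g_{ab}$ is the energy density in the Hartle-Hawking state, including the geometric terms of the field equation. So these conditions say that the effective action and the stress tensor are finite.

Since $\delta W$ is linear in $f$, we have $\delta_\ell W=\delta_{\ell_0}W+\int dv\,(f_\ell-f_{\ell_0}){\cal E}$. Equation (\ref{main}) becomes
\begin{equation}
S_{\rm tot}=\delta_{\ell_0}W-W+\int dv\,(1-f_{\ell_0})\,{\cal E}.
\label{ren}
\end{equation}
Under (i) and (ii) every term on the right converges. Thus \emph{any counterterms that renormalize the theory on smooth geometries make the total entropy finite}, either exactly or order by order. No independent counterterm on the horizon is needed.

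We verify the conditions in two cases, using standard properties of the heat kernel \cite{gilkey}. For a smooth family of operators $-\nabla^2+\psi$ with Dirichlet conditions, the heat trace has an expansion in powers of $t^{1/2}$ with local coefficients. On compact subsets of the interior, the kernel and its derivatives on the diagonal have uniform expansions in integer steps of $t$. Both expansions may be differentiated with respect to the parameters of the family, and their remainders are bounded in terms of finitely many derivatives of the metric and of $\psi$. We also use
\begin{equation}
0\le e^{-m^2t}-\chi(t)\le q\,e^{-(m^2+\mu^2)t}.
\label{rate}
\end{equation}

\subsection{Free field in any dimension}

Let $K(t;x,x)\sim(4\pi t)^{-D/2}\sum_ka_kt^k$, with $a_0=1$ and $a_1=R/6$. We choose
\begin{equation}
U=v_0=v_{\rm ren}+\frac{1}{2(4\pi)^{D/2}}\sum_{k\le D/2}b_ka_k,\qquad
b_k=\int_0^\infty dt\,\chi(t)\,t^{k-1-D/2},
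\label{ct}
\end{equation}
with $v_{\rm ren}$ fixed, and we include the corresponding boundary terms in $I_B$. Then
\begin{equation}
W=I_{\rm ren}-\frac12\int_0^\infty\frac{dt}{t}\,\chi(t)\bigl[\Tr e^{-tP}\bigr]_{\rm sub},
\end{equation}
where the subtraction removes the nonpositive powers of $t$. The bracket and its variation are $O(t^{1/2})$ for small $t$ and grow at most polynomially for large $t$. Condition (i) follows by dominated convergence.

First-order perturbation of the eigenvalues of $P$ gives
\begin{equation}
\delta\Tr e^{-tP}=\int dv\,f\,t\bigl[(2u^au^b-g^{ab})\nabla_a\nabla'_b-\partial_t\bigr]K(t;x,x')\Big|_{x'=x}.
\label{dens}
\end{equation}
Since $u$ is a unit vector, the density in (\ref{dens}) has an expansion that is uniform up to $\Sigma$. Its coefficients are the variations of the local terms, because the two agree when integrated against any $f$. The subtracted density is therefore uniformly $O(t^{1/2})$ near $\Sigma$, and (ii) follows in the same way.

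Hence all the divergences of $S_{\rm stat}$ cancel against the Wald entropy of the counterterms (\ref{ct}). For the area term this reads
\begin{equation}
\frac{A}{4G}+\frac{b_1A}{12(4\pi)^{D/2-1}}=\frac{A}{4G_{\rm ren}},\qquad
b_1=\begin{cases}
\dfrac{(-1)^{n}}{(n-1)!}\sum_jc_jm_j^{2n-2}\ln m_j^2,& D=2n,\\[3mm]
\Gamma\bigl(1-\tfrac D2\bigr)\sum_jc_jm_j^{D-2},& D\ \hbox{odd}.
\end{cases}
\end{equation}
For even $D$ this is the renormalization of $G$ found in Refs.~\cite{demers,kim2}. The restriction to even dimensions in Refs.~\cite{kim1,kim2} is not needed, as the conical method had suggested \cite{fs,fursaev}.

\subsection{Quartic interaction in four dimensions}

Let $\eta$ be a smooth function, independent of $\tau$, with $0\le\eta\le1$. We take $\eta=1$ near $\Sigma$ and $\eta=0$ near the outer wall, so that the interaction needs no boundary counterterms. We add to (\ref{ct}) the term
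\begin{equation}
\frac{\lambda\eta}{4!}\bigl(\phi^4-6C_{\rm loc}\phi^2+3C_{\rm loc}^2\bigr),\qquad
C_{\rm loc}=\frac{b_1+b_2R/6}{16\pi^2}.
\label{quartic}
\end{equation}
It contains the usual counterterms for the mass, the nonminimal coupling and the gravitational couplings. The first order in $\lambda$, which is the two-loop term of $W$, is
\begin{equation}
W^{(1)}=\frac\lambda8\int dv\,\eta\,\sigma^2,\qquad
\sigma=C(x,x)-C_{\rm loc}=\int_0^\infty dt\,\chi(t)\Bigl[K(t;x,x)-\frac{1+tR/6}{(4\pi t)^2}\Bigr].
\label{sigma}
\end{equation}
On the support of $\eta$ the bracket and its $x$ derivatives are bounded as $t\to0$. By (\ref{rate}), $\sigma$ converges there with all its derivatives, with error $O(\mu^{-2})$. Its limit is the renormalized vacuum polarization $\langle\phi^2\rangle_{\rm ren}$ of the free field.

To vary $W^{(1)}$ it suffices to vary $\int dv\,\psi\sigma$ with $\psi$ held fixed, and then to set $\psi=\eta\sigma$. We use
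\begin{equation}
\int dv\,\psi K(t;x,x)=-\frac1t\,\partial_s\Tr e^{-t(P+s\psi)}\Big|_{s=0}.
\end{equation}
Equation (\ref{dens}) holds for $P+s\psi$ with $\partial_t$ replaced by $\partial_t+s\psi$. The subtraction in (\ref{sigma}) removes the orders $t^{-2}$ and $t^{-1}$ from the variation and from its density near $\Sigma$. The remainder is linear in $\psi$, and is bounded as $t\to0$ in terms of finitely many derivatives of $\psi$. Since these derivatives converge, (i) and (ii) hold at order $\lambda$. Thus $S_{\rm tot}^{(1)}$ has a finite limit.

The Wald entropy of (\ref{quartic}) at this order is
\begin{equation}
S^{(1)}_{\rm Wald}=-4\pi\,\frac{\lambda}{4!}\,\frac{b_2}{96\pi^2}\int_\Sigma dA\,\bigl[6C_{\rm loc}-6C(x,x)\bigr]
=\frac{\lambda b_2}{96\pi}\int_\Sigma dA\,\sigma .
\end{equation}
Since $b_2=-\sum_jc_j\ln m_j^2=\ln(\mu^2/m^2)+O(1)$, we find
\begin{equation}
S^{(1)}_{\rm stat}=-\frac{\lambda}{96\pi}\ln\frac{\mu^2}{m^2}\int_\Sigma dA\,\langle\phi^2\rangle_{\rm ren}+O(1).
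\label{twoloop}
\end{equation}

No gravitational counterterm can absorb this divergence. To see this, place the same RN black hole in two cavities of radii $L'>L$. The Wald entropy of any local $v_0$ is the same for both. But on $\Sigma$ the two values of $\langle\phi^2\rangle_{\rm ren}$ differ by
\begin{equation}
\int_0^\infty dt\,e^{-m^2t}\bigl[K_{L'}(t;x,x)-K_L(t;x,x)\bigr]>0,
\end{equation}
by the strong maximum principle. Moreover $R=0$ for this black hole, so $S_h$ does not depend on the nonminimal counterterm.

Thus the sum of the statistical entropy and a purely gravitational entropy, which is finite for a free field, diverges at two loops. The contact term in (\ref{wald}) restores finiteness. This proves, for the brick wall entropy at this order, the state-dependent divergence and its cancellation described by Marolf and Wall \cite{marolf}.

\section{Renormalization at Arbitrary Coupling in Two Dimensions}

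For $D=2$ the manifold $\M$ is a disk and $\Sigma$ is a point. Let ${\cal P}$ be any real polynomial of even degree $2p$ with positive leading coefficient. We add to (\ref{ct}) the interaction $\eta:\!{\cal P}(\phi)\!:$, Wick ordered with the constant variance $C_{\rm loc}=b_1/4\pi$. In this section $U$ and $V$ denote this interaction alone, and constants do not depend on $\mu$.

The interaction contains no curvature. By (\ref{Q}) and (\ref{Sstat}), the total entropy is that of the free field plus
\begin{equation}
S_{\rm int}=\ln\E e^{-V}+\langle V\rangle-\frac12\langle\Theta\rangle ,
\label{Sint}
\end{equation}
where
\begin{equation}
\Theta=\int dv_x\,dv_y\,\delta_*C(x,y)\,U'(x)U'(y)-\int dv_x\,\delta_*C(x,x)\,U''(x).
\end{equation}
We prove that (\ref{Sint}) converges as $\mu\to\infty$. Let ${\cal G}_j=(P+m_j^2)^{-1}$.

First, the kernel $\delta_*C(x,y)$ converges in $L^2(\M\times\M)$. Indeed, define $J_j$ and $T_j$ as in Sec.~IV with $m$ replaced by $m_j$. Then $\delta_*C=-\sum_jc_jJ_j(\delta T_j)J_j^\dagger$, and $\|\delta T_j\|\le1$ by (\ref{T}). The $j$th operator in this sum has Hilbert-Schmidt norm at most $\|J_j\|_4^2=\|{\cal G}_j\|_2$. By Weyl's law this is finite, and it is $O(1/\mu)$ for $j\ge1$. The term $j=0$ does not depend on $\mu$.

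Second, the diagonal $\delta_*C(x,x)$ converges in $L^2(\M)$. For $h>0$, Eq.~(\ref{diag}) gives
\begin{equation}
\delta C(x,x)=-\sum_jc_j\sum_k\frac{\beta_H\,\psi_{jk}(x)^2}{4\sinh^2(\beta_H\omega_{jk}/2)} .
\label{ddiag}
\end{equation}
The inner sum is at most $\beta_H^{-1}\sum_k\psi_{jk}^2/\omega_{jk}^2$. In the tortoise coordinate $dz=d\rho/N$, the latter sum is the diagonal of the Green function of $-\partial_z^2+m_j^2N^2$. For every $h$ it is therefore bounded by
\begin{equation}
g_j(z)=\sup_\varphi\frac{\varphi(z)^2}{\int dz'\,\bigl[(\partial_{z'}\varphi)^2+m_j^2N^2\varphi^2\bigr]},
\end{equation}
where $\varphi$ runs over functions on $(-\infty,z_L]$ that vanish at the outer wall $z_L$. The Schwarz inequality gives $g_j(z)\le z_L-z=O(1+|\ln\rho|)$, which is square integrable on $\M$. Also $g_j(z)\to0$ as $m_j\to\infty$ at each $z$, because $N$ is bounded below near $z$.

The values of (\ref{ddiag}) for two regulator masses thus differ by at most a function that is independent of $h$ and tends to zero in $L^2$ as both masses grow. Convergence in trace norm implies convergence of the diagonals in $L^1$. By (\ref{conv}) these bounds therefore survive at $h=0$, which proves the claim.

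Third, $V$ and $e^{-V}$ converge in every moment. This is Nelson's argument \cite{simon2,glimm}, whose inputs we check. Since $\chi$ increases with $\mu$, the fields can be realized on one probability space with independent increments, so that $\E\,\phi_\mu(x)\phi_{\mu'}(y)=C_\mu(x,y)$ for $\mu\le\mu'$. We have $0\le C_\mu(x,y)\le{\cal G}_0(x,y)$, and ${\cal G}_0$ has only a logarithmic singularity. By (\ref{rate}), $\|{\cal G}_0-C_\mu\|_2=O(1/\mu)$. Hence $C_\mu\to{\cal G}_0$ in every $L^s(\M\times\M)$ with $s<\infty$.

As in Sec.~VI, $\sigma=C(x,x)-C_{\rm loc}$ converges uniformly on the support of $\eta$, with error $O(\mu^{-2})$. We re-express $U$ through Wick powers ordered with the true variance $C(x,x)$. Their coefficients are $\eta$ times polynomials in $\sigma$, and so they converge at the same rate. Wick's theorem and $C_{\rm loc}=O(\ln\mu)$ then give, for large $\mu$,
\begin{equation}
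\E\,(V_{\mu'}-V_\mu)^2\le\frac c\mu\quad(\mu'\ge\mu),\qquad V_\mu\ge-c\,(\ln\mu)^p .
\end{equation}
A polynomial $Q$ of degree $2p$ in Gaussian variables obeys the hypercontractive bound $(\E|Q|^s)^{1/s}\le(s-1)^p(\E Q^2)^{1/2}$ for $s\ge2$. Consequently,
\begin{equation}
{\rm Prob}\bigl[V_{\mu'}\le-c\,(\ln\mu)^p-1\bigr]\le\exp\bigl(-c'\mu^{1/2p}\bigr)
\end{equation}
for all large $\mu$ and $\mu'$. (For $\mu'<\mu$ the probability is zero.) All moments of $e^{-V}$ are therefore bounded uniformly. Hence $e^{-V}$ converges in every moment, and its limit is positive.

Finally, Wick's theorem writes $\E\,\Theta_\mu\Theta_{\mu'}$ as a finite sum of integrals over at most four points. Each integrand contains two factors $\delta_*C$, which converge in $L^2$ by the first two steps. Its other factors are uniformly convergent coefficients and covariances between distinct points, whose product converges in $L^2$ by H\"older's inequality. So $\E\,\Theta_\mu\Theta_{\mu'}$ has a limit as $\mu,\mu'\to\infty$, and $\Theta$ converges in mean square.

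Together with the third step, this shows that each term of (\ref{Sint}) converges. We have proved that
\begin{equation}
\lim_{\mu\to\infty}\Bigl[\lim_{h\to0}S_h+S_{\rm Wald}\Bigr]
\end{equation}
exists and is finite for every such ${\cal P}$, however large its coefficients. The renormalization of $G$ is that of the free field.

\section{Discussion and Conclusion}

We have shown that the regulated brick wall entropy of a self-interacting scalar field has a limit as the wall is removed, and that the total entropy obeys the exact identity (\ref{main}). Two facts are responsible for it. The horizon has zero capacity, and the kinetic term depends on the lapse without derivatives. The regulated field therefore responds in the same way to a small wall and to a smoothed cone. The only difference comes from the explicit curvature couplings, and it equals their Wald entropy.

The identity holds for all stable polynomial interactions. The limit $\mu\to\infty$ has been proved outright in three cases: the free field in every dimension, the quartic interaction at two loops in four dimensions, and polynomial interactions at arbitrary coupling in two dimensions. In other cases Eq.~(\ref{ren}) reduces the problem to conditions (i) and (ii), which concern smooth geometries only. For $\phi^4$ theory in four dimensions they express the usual perturbative renormalizability on a curved background. That has been established in other schemes \cite{bunch}, and we have not rederived it beyond two loops for the present regulator.

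As in the free calculation, the regulator fields enter with both signs, so $S_h$ at finite $\mu$ is not the von Neumann entropy of a unitary system. Our proof also uses a real static Euclidean metric with a nonextremal horizon. Rotating and extremal black holes, derivative interactions and gauge fields require further work.

\begin{thebibliography}{99}
\bibitem{bekenstein} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{hawking} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{thooft} G. 't Hooft, Nucl. Phys. {\bf B256}, 727 (1985).
\bibitem{susskind} L. Susskind and J. Uglum, Phys. Rev. D {\bf 50}, 2700 (1994).
\bibitem{demers} J.-G. Demers, R. Lafrance, and R. C. Myers, Phys. Rev. D {\bf 52}, 2245 (1995).
\bibitem{kim1} S. P. Kim, S. K. Kim, K.-S. Soh, and J. H. Yee, Phys. Rev. D {\bf 55}, 2159 (1997), gr-qc/9608015.
\bibitem{kim2} S. P. Kim, S. K. Kim, K.-S. Soh, and J. H. Yee, ``Renormalization of Black Hole Entropy,'' gr-qc/9901038.
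\bibitem{fs} D. V. Fursaev and S. N. Solodukhin, Phys. Lett. B {\bf 365}, 51 (1996); F. Larsen and F. Wilczek, Nucl. Phys. {\bf B458}, 249 (1996).
\bibitem{fursaev} D. V. Fursaev, Nucl. Phys. {\bf B524}, 447 (1998), hep-th/9709213; V. P. Frolov and D. V. Fursaev, Class. Quantum Grav. {\bf 15}, 2041 (1998), hep-th/9802010.
\bibitem{contact} S. N. Solodukhin, Phys. Rev. D {\bf 52}, 7046 (1995); V. P. Frolov and D. V. Fursaev, hep-th/9703178; W. Donnelly and A. C. Wall, Phys. Rev. D {\bf 86}, 064042 (2012).
\bibitem{kabat} D. Kabat, S. H. Shenker, and M. J. Strassler, Phys. Rev. D {\bf 52}, 7027 (1995).
\bibitem{firstorder} M. P. Hertzberg, arXiv:1209.4646; J.-W. Chen and J.-Y. Pang, arXiv:1709.03205; F. Manea, arXiv:2511.21504.
\bibitem{cooperman} J. H. Cooperman and M. A. Luty, JHEP {\bf 12} (2014) 045, arXiv:1302.1878.
\bibitem{metlitski} M. A. Metlitski, C. A. Fuertes, and S. Sachdev, Phys. Rev. B {\bf 80}, 115122 (2009).
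\bibitem{marolf} D. Marolf and A. C. Wall, JHEP {\bf 10} (2016) 109, arXiv:1607.01246.
\bibitem{review} S. N. Solodukhin, Living Rev. Relativity {\bf 14}, 8 (2011).
\bibitem{diakonov} D. V. Diakonov and G. S. Zverev, arXiv:2610.11777.
\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 48}, R3427 (1993); V. Iyer and R. M. Wald, Phys. Rev. D {\bf 50}, 846 (1994).
\bibitem{davies} E. B. Davies, {\it Heat Kernels and Spectral Theory} (Cambridge University Press, 1989), Sec. 2.4.
\bibitem{allen} B. Allen, Phys. Rev. D {\bf 33}, 3640 (1986).
\bibitem{fs2} D. V. Fursaev and S. N. Solodukhin, Phys. Rev. D {\bf 52}, 2133 (1995).
\bibitem{simon1} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, 2005), Chap. 2.
\bibitem{rauch} J. Rauch and M. Taylor, J. Funct. Anal. {\bf 18}, 27 (1975).
\bibitem{powers} R. T. Powers and E. St{\o}rmer, Commun. Math. Phys. {\bf 16}, 1 (1970).
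\bibitem{glimm} J. Glimm and A. Jaffe, {\it Quantum Physics: A Functional Integral Point of View}, 2nd ed. (Springer, 1987), Chaps. 8 and 9.
\bibitem{gilkey} P. B. Gilkey, {\it Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed. (CRC Press, 1995), Chap. 1; N. Berline, E. Getzler, and M. Vergne, {\it Heat Kernels and Dirac Operators} (Springer, 1992), Chap. 2.
\bibitem{simon2} B. Simon, {\it The $P(\phi)_2$ Euclidean (Quantum) Field Theory} (Princeton University Press, 1974), Chaps. I and V.
\bibitem{bunch} T. S. Bunch, Ann. Phys. (N.Y.) {\bf 131}, 118 (1981); S. Hollands and R. M. Wald, Rev. Math. Phys. {\bf 17}, 227 (2005).
\end{thebibliography}

\end{document}
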